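\documentclass{amsart}
\usepackage{geometry,amsmath,amssymb,amsthm,enumitem,hyperref,parskip}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Mnat}{\mathrm{M}^{\natural}}
\newcommand{\quotient}{\twoheadrightarrow}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tE}{\widetilde{E}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}

\title{Which quotients of M-convex functions factor?}
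\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Brandenburg, Loho and Smith arranged four notions of quotient for M-convex functions in a chain of implications.
We show that the chain consists of exactly two equivalence classes, and that the stronger class describes the compositions of elementary quotients.
We then compare the two classes for every number $n$ of variables and every rank gap $k$.
They coincide if and only if $n\le 2$ or $k=1$.
For $k=2$, one can decide in polynomial time whether a quotient factors.
In all remaining cases this problem is NP-complete.
It is also NP-complete to decide whether a partial flag of tropical linear spaces can be completed, even for fixed ranks.
\end{abstract}

\maketitle

\section{Introduction}

A surjective linear map is a composition of maps with one-dimensional kernels.
Higgs~\cite{Hig68} proved the combinatorial counterpart: every \emph{matroid quotient} is a composition of \emph{elementary quotients}, each lowering the rank by one.
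Brandenburg, Loho and Smith~\cite{BLS26} showed that this, like much of the theory of matroid quotients, persists for \emph{M-convex sets}.

The picture changes for \emph{valuated matroids}~\cite{DW92} and, more generally, for Murota's \emph{M-convex functions}~\cite{Mur03}.
Here \cite[Theorem~1.3]{BLS26} provides four notions of quotient with implications (A)~$\Rightarrow$ (B)~$\Rightarrow$ (C)~$\Rightarrow$ (D), which are equivalences when the ranks differ by one.
Recently, Eur~\cite{Eur26} exhibited valuated matroids of ranks $2$ and $4$ on eight elements that satisfy (C) but have no valuated matroid between them, and hence violate (A).

\subsection*{Overview of main results}
We prove the converses of the first and the last implication (Theorem~\ref{thm:classes}).
This leaves a single question, namely which quotients \emph{factor}.
We determine its complexity for every number of variables and every difference of ranks (Theorem~\ref{thm:complexity}), and obtain the corresponding dichotomy for tropical linear spaces (Theorem~\ref{thm:tropical}).

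\subsection{An instructive example: two variables}\label{sec:two}
Our main tool is the conjugate
\[
f^\bullet(u)=\max_x\,\bigl(\langle u,x\rangle-f(x)\bigr).
\]
We will see that $g$ is a quotient of $f$ exactly when $f^\bullet-g^\bullet$ is nondecreasing in every coordinate.
Let $f,g$ be M-convex functions on $\Z^2$ with $\rk(f)-\rk(g)=k$, and write
\[
f^\bullet(u)=\rk(f)\,u_2+\alpha(u_1-u_2),\qquad g^\bullet(u)=\rk(g)\,u_2+\beta(u_1-u_2).
\]
The derivatives $\alpha',\beta'$ are bounded nondecreasing integer step functions, and every such step function occurs in every rank.
The quotient condition becomes the interlacing $\beta'\le\alpha'\le\beta'+k$.
Hence the functions $\min(\alpha',\beta'+t)$ for $0\le t\le k$ define a chain of elementary quotients joining $g$ to $f$.
This parallels the theorem of Fan and Pall on Hermitian matrices~\cite{FP57}.

\subsection{Main Theorem on the hierarchy}

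\begin{theorem}\label{thm:classes}
Let $f,g\colon\Z^E\to\R\cup\{\infty\}$ be M-convex with $k=\rk(f)-\rk(g)\ge1$.
The following three conditions are equivalent.
\begin{itemize}[leftmargin=3em]
\item[(A)] (top and bottom) Some $\Mnat$-convex function $h$ has top layer $f$ and bottom layer $g$.
\item[(B)] (induction) There are M-convex functions $\gamma$ on $\Z^E\times\Z^{\tE}$ and $r$ on $\Z^{\tE}$ such that $f$ is the top layer of $x\mapsto\min_y\gamma(x,y)$ and $g(x)=\min_y(\gamma(x,-y)+r(y))$.
\item[(Fl)] (flag) There are M-convex functions $g=h_0,h_1,\dots,h_k=f$ of consecutive ranks such that each pair $(h_t,h_{t-1})$ satisfies \textup{(C)}.
\end{itemize}
They imply the following three conditions, which are also equivalent to each other.
\begin{itemize}[leftmargin=3em]
\item[(C)] (exchange property) For all $x\in\dom f$, $y\in\dom g$ and $i$ with $y_i>x_i$, there is $j$ with $y_j<x_j$ and $f(x)+g(y)\ge f(x+e_i-e_j)+g(y-e_i+e_j)$.
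\item[(D)] (minimizers) For all $u\in\R^E$, the M-convex set $g^u$ is a quotient of $f^u$.
\item[(Co)] (conjugates) The function $f^\bullet-g^\bullet$ is nondecreasing.
\end{itemize}
Moreover, given a flag as in \textup{(Fl)}, one can choose $h$ in \textup{(A)} so that $h-h_t$ is constant on $\dom h_t$ for each $t$.
\end{theorem}

The last statement was proved in \cite[Theorem~1.4]{BLS26} under the hypothesis that $\bigcup_t\dom h_t$ is $\Mnat$-convex.
If (C) holds, we write $f\quotient g$ and speak of a \emph{quotient} of \emph{gap} $k$.
The quotient \emph{factors} if (A) holds.

\subsection{Main Theorem on factorization}
In algorithmic statements, a function is given by the list of its finite values, which are rational.

\begin{theorem}\label{thm:complexity}
Fix $n,k\ge1$ and consider quotients of gap $k$ of M-convex functions on $\Z^n$.
\begin{enumerate}
\item If $n\le2$ or $k=1$, then every quotient factors.
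\item If $n\ge3$ and $k=2$, then some quotient does not factor.
One can decide in polynomial time whether a quotient factors, even if $n$ is part of the input.
\item If $n\ge3$ and $k\ge3$, then it is NP-complete to decide whether a quotient factors.
\end{enumerate}
\end{theorem}

The hard instances in (3) have few variables and large rank.
Hardness persists in the opposite regime.

\begin{theorem}\label{thm:tropical}
There is a constant $r$ such that, for every $k\ge3$, it is NP-complete to decide whether a quotient of valuated matroids of ranks $r+k$ and $r$ factors.
\end{theorem}

Thus, unless $\mathrm{P}=\mathrm{NP}$, no efficiently checkable strengthening of the exchange property characterizes (A) once $k\ge3$.

\subsection{Motivation}

\subsubsection*{Tropical geometry}
Quotients of valuated matroids correspond to inclusions of tropical linear spaces~\cite{BEZ21}.
In this case the equivalence of (C) and (D) follows from the work of Brandt, Eur and Zhang~\cite{BEZ21}, as noted in~\cite{BLS26}.
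Jarra and Lorscheid~\cite{JL24} asked when a quotient is an extension followed by a contraction.
Wang~\cite{Wan24} asked whether partial flags can be completed, and whether the underlying matroids can be chosen to form the Higgs factorization; he completed the flags that start at a point.
Eur's example shows that all three properties can fail.
Theorem~\ref{thm:classes} shows that they are equivalent for each individual pair, see Section~\ref{sec:lifts}.

\subsubsection*{Optimization}
The step from $k=2$ to $k=3$ resembles the step from 2-SAT to 3-SAT.
For $k=2$, the intermediate functions solve a tropical linear system.
No polynomial algorithm is known for such systems in general.
However, in suitable coordinates our system is closed under medians.
Constraints of this type were studied by Bodirsky and Mamino~\cite{BM18}; we give a direct algorithm for the case we need.

\subsection{Roadmap}
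Section~\ref{sec:functions} collects the basic tools and treats (C), (D) and (Co).
Section~\ref{sec:flags} completes the proof of Theorem~\ref{thm:classes}.
Together with Section~\ref{sec:two}, this gives Theorem~\ref{thm:complexity}(1), the case $n=1$ being trivial.
Section~\ref{sec:gap2} deals with gap two, and Section~\ref{sec:hard} contains the hardness results.

\section{M-convex functions}\label{sec:functions}

\subsection{Basics}
We follow the conventions of~\cite{BLS26}.
In particular, effective domains are nonempty and bounded, $x(A)=\sum_{i\in A}x_i$, and $f^u$ is the set of minimizers of $f-\langle u,\cdot\rangle$.
A function $f$ is M-convex if $(f,f)$ satisfies (C), and its rank is the common value of $x(E)$ on $\dom f$.
A function $h$ is $\Mnat$-convex if its layers are M-convex and, for all $x,y\in\dom h$ with $x(E)>y(E)$,
\begin{equation}\label{eq:between}
h(x)+h(y)\ge h(x-e_j)+h(y+e_j)\quad\text{for some $j$ with }x_j>y_j.
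\end{equation}
We abbreviate $w+e_a+e_b$ to $wab$, and so on.
Indices may be repeated.
A list of elements of $\R\cup\{\infty\}$ is \emph{balanced} if its minimum occurs at least twice.

We use the following facts from~\cite{Mur03} and~\cite{BLS26}.
\begin{enumerate}[label=(M\arabic*)]
\item\label{M:opt} Let $f$ be M-convex and $x\in\dom f$.
Then $x\in f^u$ if and only if $u_a-u_b\le f(x+e_a-e_b)-f(x)$ for all $a,b$, and such a $u$ exists \cite[Theorems~6.26, 6.42]{Mur03}.
\item\label{M:conj} The conjugate of an M-convex function is submodular on $\R^E$.
Conversely, every nondecreasing submodular $G\colon\Z^E\to\Z$ with $G(u+\one)=G(u)+r$ is the restriction of the conjugate of an integer-valued M-convex function of rank $r$ with domain in $\Z^E_{\ge0}$ \cite[Theorems~8.4, 8.12]{Mur03}.
\item\label{M:local} A function $f$ with M-convex domain is M-convex if and only if
\begin{equation}\tag{P}\label{P}
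f(wab)+f(wcd),\quad f(wac)+f(wbd),\quad f(wad)+f(wbc)
\end{equation}
is balanced for all $w\in\Z^E$ and $a,b,c,d\in E$ \cite[Theorem~6.4]{Mur03}.
\item\label{M:sets} Let $P\quotient Q$ be M-convex sets with submodular functions $p,q$.
The lattice points $z$ with $y\le z\le x$ for some $y\in Q$, $x\in P$ form the unique $\Mnat$-convex set with top layer $P$ and bottom layer $Q$.
Its layers $Q=R_0,\dots,R_k=P$ form a flag, and $R_t$ has submodular function $\min(p,q+t)$.
Every consecutive flag $Q=P_0,\dots,P_k=P$ has $P_t\subseteq R_t$ \cite[Section~2]{BLS26}.
\end{enumerate}
We call the sets $R_t$ the \emph{Higgs layers} between $Q$ and $P$.

\subsection{Conjugates}
The idea of deducing an exchange property from submodularity of the conjugate appears, for a single function, in~\cite{MS17}.

\begin{proposition}[(C) $\iff$ (D) $\iff$ (Co)]\label{prop:weak}
The three conditions are equivalent whenever $\rk(f)\ge\rk(g)$.
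If they hold and the ranks are equal, then $f$ and $g$ differ by a constant.
\end{proposition}
\begin{proof}
An exchange as in (C) between two minimizers produces two minimizers, so (C) implies (D) by \cite[Theorem~1.2]{BLS26}.
For generic $u$, the sets $f^u$ and $g^u$ consist of the gradients of $f^\bullet$ and $g^\bullet$ at $u$.
Then (D) gives $\nabla f^\bullet(u)\ge\nabla g^\bullet(u)$, and (Co) follows.

Assume (Co), and suppose that (C) fails for $x,y,i$.
Put
\[
\Delta_f(a,b)=f(x+e_a-e_b)-f(x),\qquad \Delta_g(a,b)=g(y+e_a-e_b)-g(y).
\]
Then $\Delta_f(i,j)+\Delta_g(j,i)>0$ for all $j$ in $J=\{j\mid x_j>y_j\}$.
Exchanging between $x+e_a-e_b$ and $x+e_b-e_c$ gives $\Delta_f(a,c)\le\Delta_f(a,b)+\Delta_f(b,c)$, and likewise for $g$.
Choose $u^0,v^0$ with $x\in f^{u^0}$ and $y\in g^{v^0}$, and set
\[
u_b=\max(-\Delta_f(i,b),\,u^0_b-N),\qquad v_a=\min(\Delta_g(a,i),\,v^0_a+N).
\]
By the triangle inequalities and \ref{M:opt}, we have $x\in f^u$ and $y\in g^v$.
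For large $N$, we have $u_i=v_i=0$ and $u_j<v_j$ for all $j\in J$.
Add a small positive multiple of $\one$ to $u$.
Then $w=\max(u-v,0)$ is positive at $i$ and zero on $J$, so $\langle w,x\rangle<\langle w,y\rangle$.
But (Co) and the submodularity of $g^\bullet$ give
\[
\langle w,x\rangle\ge f^\bullet(u)-f^\bullet(u-w)\ge g^\bullet(u)-g^\bullet(u-w)\ge g^\bullet(v+w)-g^\bullet(v)\ge\langle w,y\rangle,
\]
a contradiction.
Finally, if the ranks are equal, then $f^\bullet-g^\bullet$ is nondecreasing and invariant under adding multiples of $\one$, hence constant.
\end{proof}

In particular, the relation $\quotient$ is transitive.

\subsection{Three-term relations}
Versions of the next criterion for valuated matroids are given in~\cite{JLLO23,Wan24}.

\begin{lemma}\label{lem:local}
Let $f$ be M-convex, and let $h$ be a function whose domain is an M-convex set and an elementary quotient of $\dom f$.
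Then $h$ is M-convex with $f\quotient h$ if and only if
\begin{equation}\tag{I}\label{I}
h(wa)+f(wbc),\quad h(wb)+f(wac),\quad h(wc)+f(wab)
\end{equation}
is balanced for all $w\in\Z^E$ and $a,b,c\in E$.
\end{lemma}
\begin{proof}
Define $\varphi$ on $\Z^E\times\{0,1\}$ by $\varphi(x,0)=f(x)$ and $\varphi(y,1)=h(y)$.
Its domain is M-convex.
By the elementary case of \cite[Theorem~1.3]{BLS26}, the function $\varphi$ is M-convex if and only if $h$ is M-convex and $f\quotient h$.
The relations \eqref{P} for $\varphi$ are trivial if the new index is used more than once, and they are the relations \eqref{I} if it is used once.
It therefore remains to deduce \eqref{P} for $h$ from \eqref{I}.

Suppose that $h(wab)+h(wcd)$ is the unique minimum in \eqref{P}.
We treat $a,b,c,d$ as four distinct symbols, even if they name the same element.
Attach real weights to the symbols, and let $\bar h(xy)$ and $\bar f(xyz)$ be $h(wxy)$ and $f(wxyz)$ plus the weights of the symbols involved.
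We can choose the weights so that $\bar h(ab)=\bar h(cd)=0$ while $\bar h$ is positive on the four mixed pairs.
If one of the four values of $\bar f$ is finite, assume by symmetry that $\bar f(acd)$ is the smallest.
Then \eqref{I} at $wa$ with indices $b,c,d$ has the unique minimum $\bar h(ab)+\bar f(acd)$, a contradiction.

So all four values are infinite.
Choose $j$ with $f(wabj)<\infty$.
For distinct symbols $x,y,z$, relation \eqref{I} at $wx$ with indices $y,z,j$ reads
\[
h(wxy)+f(wxzj)=h(wxz)+f(wxyj).
\]
Hence $f(wxyj)=h(wxy)+\kappa$, with a single constant $\kappa$, for $ab$ and for the mixed pairs.
As $\dom h$ is M-convex, $h$ is finite on some mixed pair, so the equation also holds for $cd$.
This contradicts \eqref{P} for $f$ at $wj$.
\end{proof}

\subsection{Lifts}\label{sec:lifts}
Let $V=\bigsqcup_{i\in E}V_i$.
If $\dom f\subseteq\prod_i[0,|V_i|]$, the \emph{lift} of $f$ is the set function $\tilde f(S)=f\bigl((|S\cap V_i|)_{i\in E}\bigr)$.
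Lifting preserves (C).
Indeed, let $S\in\dom\tilde f$, $T\in\dom\tilde g$ and $v\in(T\setminus S)\cap V_i$.
If $S\setminus T$ meets $V_i$, we exchange $v$ within $V_i$ at no cost.
Otherwise $|T\cap V_i|>|S\cap V_i|$, and we apply (C) for $f$ and $g$.

So lifts of M-convex functions are valuated matroids, and lifting preserves (Fl).
Conversely, (A) for $(\tilde f,\tilde g)$ implies (A) for $(f,g)$ by aggregation \cite[Section~6.4]{Mur03}.
By Theorem~\ref{thm:classes}, a quotient therefore factors if and only if its lift does.

If $f,g$ are valuated matroids and $h$ is as in (A), view $h$ as an M-convex function with the extra coordinate $\rk(f)-x(E)$, and lift this coordinate to a set $X$ of size $k$.
The result is a valuated matroid from which $f$ and $g$ arise by deleting and contracting $X$.

\section{Flags of M-convex functions}\label{sec:flags}

The implications (A) $\Rightarrow$ (B) $\Rightarrow$ (C) are part of \cite[Theorem~1.3]{BLS26}.
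It remains to prove (B) $\Rightarrow$ (Fl) $\Rightarrow$ (A).

\begin{proposition}[(B) $\implies$ (Fl)]
Every pair obtained by induction is joined by a flag.
\end{proposition}
\begin{proof}
The convolution $\delta(x,y)=\min_{y'}(\gamma(x,y-y')+r(y'))$ is M-convex.
We have $\delta(\cdot,0)=g$, and the top layer of $\min_y\delta(\cdot,y)$ is $f+\min r$.
The projection of $\dom\delta$ to $\Z^{\tE}$ is $\Mnat$-convex.
It therefore contains a chain $0=y_0\ge y_1\ge\dots\ge y_k$ of unit steps ending in its bottom layer.
The slices $h_t=\delta(\cdot,y_t)$ are M-convex of rank $\rk(g)+t$.

Apply the exchange axiom of $\delta$ to $(x,y_t)$ and $(x',y_{t-1})$, with $i\in E$ such that $x'_i>x_i$.
The resulting index $j$ lies in $E$, because $y_t\le y_{t-1}$.
Hence $h_t\quotient h_{t-1}$.
Next, apply it to $(x,y)$ and $(x',y_k)$, where $x\in\dom f$ and $y$ minimizes $\delta(x,\cdot)$.
Again $j\in E$, because $x(E)$ is maximal on $\dom\delta$.
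Hence $f\quotient h_k$.
By Proposition~\ref{prop:weak}, these two functions differ by a constant, and we replace $h_k$ by $f$.
\end{proof}

The members of a flag may have domains smaller than the Higgs layers.
The next lemma enlarges them.

\begin{lemma}\label{lem:saturate}
Let $f\quotient h\quotient g$ be elementary quotients, and let $R$ be the middle Higgs layer between $\dom g$ and $\dom f$.
Then there is an M-convex function $h'$ with domain $R$ such that $h'=h$ on $\dom h$ and $f\quotient h'\quotient g$.
\end{lemma}
\begin{proof}
Let $z\in Z=R\setminus\dom h$.
Since $h(z)=\infty$, the relations \eqref{I} for $(f,h)$ and for $(h,g)$ give
\begin{align*}
h(z-e_i+e_j)+f(z+e_{j'})&=h(z-e_i+e_{j'})+f(z+e_j),\\
h(z-e_i+e_j)+g(z-e_{i'})&=h(z-e_{i'}+e_j)+g(z-e_i)
\end{align*}
for all indices.
Fix $i',j'$ with $g(z-e_{i'})$ and $f(z+e_{j'})$ finite.
As $z-e_{i'}$ lies below a point of $\dom h$, the first identity shows that $h(z-e_{i'}+e_{j'})$ is finite.
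Combining the two identities, we obtain a real number $\zeta(z)$ with
\begin{equation}\label{eq:zeta}
\zeta(z)+h(z-e_i+e_j)=g(z-e_i)+f(z+e_j)\quad\text{for all }i,j\in E.
\end{equation}
Extend $h$ by setting $h'=N+\zeta$ on $Z$, where $N$ is large.
The construction is symmetric under the reflection $x\mapsto-x$, which swaps the roles of $f$ and $g$.
By Lemma~\ref{lem:local}, it thus suffices to verify \eqref{I} for $(f,h')$.
Fix $w,a,b,c$, write $T_a=h'(wa)+f(wbc)$, and define $T_b,T_c$ in the same way.

First let $g(w)<\infty$.
Choose $j$ with $h(wj)<\infty$.
If $wx\notin R$, then $f(wxj)=\infty$ by \ref{M:sets}.
Together with \eqref{eq:zeta}, this shows that for large $N$
\[
h'(wx)=\min\bigl(h(wx),\;N+g(w)-h(wj)+f(wxj)\bigr)\quad\text{for all }x\in E.
\]
So $(T_a,T_b,T_c)$ is the entrywise minimum of two triples.
These are balanced by \eqref{I} for $(f,h)$ and \eqref{P} for $f$, and hence so is their minimum.

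Now let $g(w)=\infty$.
We may assume that some $wx$ lies in $Z$, since otherwise the relation is unchanged.
Then \eqref{eq:zeta} gives $h(wj)=\infty$ for all $j$.
We may also assume that some term is finite.
By \eqref{I} for the indicator functions of $\dom f$ and $R$, two terms are then finite, say $T_a$ and $T_b$.
Choose $i$ such that $g(w'a)<\infty$ for $w'=w-e_i$.

Let $wx\in Z$, and choose $i'$ with $g(w+e_x-e_{i'})<\infty$.
In relation \eqref{P} for $g$ at $w-e_i-e_{i'}$ with indices $a,i',x,i$, the first term is finite and the second contains $g(w)$.
So the third is finite, and $g(w'x)<\infty$.
With $\kappa_x=\zeta(wx)-g(w'x)$, equation \eqref{eq:zeta} becomes
\[
f(wxy)=\kappa_x+h(w'xy)\quad\text{for all }y\in E.
\]
Let $T'_a,T'_b,T'_c$ be the terms of \eqref{I} for $(h,g)$ at $w'$.
We obtain $T_x=N+\kappa_a+\kappa_b+T'_x$ for $x=a,b$.
The same holds for $x=c$.
Indeed, if $wc\in Z$, then $\kappa_c=\kappa_a$ because $f(wac)$ is finite.
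Otherwise $wc\notin R$, and $w'c\le wc\le wac$ forces $g(w'c)=\infty$, so both sides are infinite.
Hence $(T_a,T_b,T_c)$ is balanced.
\end{proof}

\begin{proposition}[(Fl) $\implies$ (A)]
Up to adding a constant to each of $h_1,\dots,h_{k-1}$, a flag as in (Fl) extends to an $\Mnat$-convex function with top layer $f$ and bottom layer $g$.
\end{proposition}
\begin{proof}
Apply Lemma~\ref{lem:saturate} to triples $h_{t+1}\quotient h_t\quotient h_{t-1}$ as long as some domain grows.
This terminates, since $\dom h_t$ stays inside the Higgs layer $R_t$ between $\dom g$ and $\dom f$.
At the end, the submodular functions $p_t$ of the domains satisfy $p_t=\min(p_{t+1},p_{t-1}+1)$.
For fixed $A\subseteq E$, the increments $p_t(A)-p_{t-1}(A)$ lie in $\{0,1\}$, and a $0$ is never followed by a $1$.
Thus $p_t=\min(p_k,p_0+t)$, that is, $\dom h_t=R_t$.

Set $h=h_t+Nt(t-k)$ on $R_t$.
For adjacent layers, \eqref{eq:between} holds by the elementary case of \cite[Theorem~1.3]{BLS26}.
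For layers further apart, the $\Mnat$-convexity of $\dom h$ supplies an index $j$ for which the right side of \eqref{eq:between} is finite.
The quadratic term contributes at least $2N$ more to the left side than to the right.
So \eqref{eq:between} holds for large $N$.
\end{proof}

This completes the proof of Theorem~\ref{thm:classes}.

\section{Quotients of gap two}\label{sec:gap2}

Let $f\quotient g$ have gap two and middle Higgs layer $R$.
Call $h\colon R\to\R$ \emph{intermediate} if $(f,h)$ and $(h,g)$ satisfy \eqref{I}.
By Theorem~\ref{thm:classes} and Lemma~\ref{lem:local}, the quotient factors if and only if an intermediate function exists.

Two points of $R$ are \emph{adjacent} if they differ by some $e_a-e_b$ with $a\ne b$.
Let $z,z'$ be adjacent with $f(z\vee z')=\infty$, and choose $j$ with $f(z+e_j)<\infty$.
Then a relation \eqref{I} at $z\wedge z'$ has exactly two finite terms, and it says
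\begin{equation}\label{eq:forced}
h(z')-h(z)=f(z'+e_j)-f(z+e_j).
\end{equation}
Dually, if $g(z\wedge z')=\infty$, then $h(z')-h(z)=g(z'-e_j)-g(z-e_j)$ whenever $g(z-e_j)<\infty$.

\begin{example}\label{ex:three}
Write points of $\Z^3$ as words, and let
\begin{align*}
f(x)&=\max(x_2-2,0)\quad\text{on }\{311,221,131,212,122\},\\
g(y)&=\max(y_2-1,0)\quad\text{on }\{210,120,201,111,021\}.
\end{align*}
Both are separable convex functions on a layer of a box, hence M-convex.
In (C) we must have $i\in\{1,2\}$, $y_i=2$ and $x_i=1$.
For $i=2$, take $j=1$.
For $i=1$, take $j=2$, unless $(x,y)=(122,210)$, in which case take $j=3$.
So $f\quotient g$.
Along the closed walk
\[
310,\ 220,\ 130,\ 031,\ 022,\ 112,\ 202,\ 301,\ 310
\]
in $R$, equation \eqref{eq:forced} and its dual force the increments $0,1,0,-1,-1,0,0,0$ on $h$.
Their sum is not zero, so the quotient does not factor.
Adding constant coordinates gives examples for all $n\ge3$.
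\end{example}

For the algorithm, scale $f$ and $g$ so that their values are integers.
Let $\cE$ be the set of ordered pairs $e=(z,z')$ of adjacent points, and write $\bar e=(z',z)$.
As unknowns we use the differences $t_e=h(z)-h(z')$.
These are \emph{antisymmetric}, meaning $t_{\bar e}=-t_e$.
A \emph{simple constraint} has the form
\begin{equation}\label{eq:simple}
t_e\le\max(\alpha,\;t_{e'}+\gamma),\qquad\alpha,\gamma\in\Z\cup\{-\infty\}.
\end{equation}
Bounds on one unknown and equations $t_e=t_{e'}+\gamma$ can be expressed in this way.

\begin{lemma}\label{lem:simple}
One can compute in polynomial time a system of simple constraints whose antisymmetric solutions are exactly the difference vectors of intermediate functions.
\end{lemma}
\begin{proof}
There are polynomially many relations \eqref{I} with a finite term, and each has at least two finite terms.
If these involve at most two points of $R$, then the relation is void, or it bounds or fixes one unknown.
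Otherwise it says that $h(z_a)+c_a$, $a=1,2,3$, is balanced, for three pairwise adjacent points $z_a$ and constants $c_a$.
Put $\tau_{ab}=t_{(z_a,z_b)}+c_a-c_b$ and impose
\[
\max(\tau_{ab},0)=\max(\tau_{ac},0)\quad\text{whenever }\{a,b,c\}=\{1,2,3\}.
\]
These conditions are necessary, and each is a pair of simple constraints.
Conversely, let $\rho_a$ be the common value of the two sides.
By antisymmetry, $\tau_{ab}=\rho_a-\rho_b$ and at most one $\rho_a$ is positive.
So $t$ sums to zero around the triangle, and the relation holds.

It remains to ensure that $t$ is a difference vector.
The unit cubes subdivide the convex hull of $R$ into translated matroid polytopes.
The $2$-skeleton of this subdivision is simply connected and consists of triangles and squares.
So it suffices that $t$ sums to zero around each of these.

Up to reflection, a triangle has vertices $wa,wb,wc$.
If $f(wab),f(wac),f(wbc)$ are finite, it was treated above.
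Otherwise \eqref{eq:forced} fixes one of its three unknowns, and the condition takes the form $t_e=t_{e'}+\gamma$.
A square has vertices $wab,wad,wcd,wbc$, where $wac$ and $wbd$ do not both lie in $R$.
By \eqref{P}, an intermediate function has equal differences along its opposite sides.
We impose these equations, and they imply the required condition.
\end{proof}

The next proof uses the acceleration of positive cycles known from interval analysis~\cite{SW05}.

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(2)]
By Example~\ref{ex:three}, only the algorithm remains.
Once we prescribe which terms are minimal, the relations \eqref{I} become difference constraints on $h$ with integer data.
So if there is a solution, then there is an integral one with $|t_e|\le K$, where $K$ is an explicit bound of polynomial bit size.

To each constraint \eqref{eq:simple}, add its mirror image $t_{\bar e}\ge\min(-\alpha,\,t_{\bar e'}-\gamma)$.
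Let $\cL$ be the set of all integer vectors in $[-K,K]^{\cE}$, antisymmetric or not, that satisfy the enlarged system.
Each constraint bounds one coordinate by a nondecreasing function of another.
So $\cL$ is closed under coordinatewise minimum and maximum.
It also carries the order-reversing involution $t^*_e=-t_{\bar e}$, and we are looking for a fixed point.

Call $\ell\in\cL$ \emph{low} if $\ell\le\ell^*$.
Fixed points are low.
If $\ell$ is low and $t$ is a fixed point, then $(t\vee\ell)\wedge\ell^*$ is a fixed point above $\ell$.
Hence it suffices to compute one maximal low element, if there is any, and to test whether it is fixed.
The low elements form a down-set in $\cL$.
So we can start from the least element of $\cL$ and maximize the coordinates one after another by binary search.
This only requires a subroutine that finds the least element of $\cL$ above a given vector $\ell$, or reports that there is none.

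For the subroutine, read the constraints as rules for raising $\ell$:
\begin{enumerate}[label=(\roman*)]
\item if $t_e>\alpha$, then $t_{e'}\ge t_e-\gamma$;
\item $t_{\bar e}\ge\min(-\alpha,\,t_{\bar e'}-\gamma)$.
\end{enumerate}
Call a rule (i) \emph{live} if $\ell_e>\alpha$, and a rule (ii) \emph{live} if $\ell_{\bar e}<-\alpha$.
As $\ell$ grows, each rule changes its status at most once.
Apply all rules in rounds, and stop if $\ell$ is stable or some coordinate exceeds $K$.

Suppose that $\ell$ still grows after $|\cE|$ rounds without a change of status.
As in the Bellman--Ford algorithm, we then find a cycle of live rules whose shifts $-\gamma$ have a positive sum $\sigma$.
Composing the rules around the cycle shows that every $t\in\cL$ above $\ell$ satisfies $t_e\ge\min(\beta_e,t_e+\sigma)$ at each node $e$ of the cycle.
Here $\beta_e$ is the least value obtained by shifting the cap $-\alpha$ of a rule (ii) forward along the cycle to $e$.
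Hence $t_e\ge\beta_e$, and we raise $\ell$ accordingly.
If the cycle contains no rule (ii), then $\beta_e=\infty$ and we stop.
Otherwise the numbers $\beta_e$ satisfy all the inequalities of the cycle.
Since $\sigma>0$, one of them reaches its cap, and a rule changes its status.
Thus the subroutine runs in polynomial time.
\end{proof}

\section{Quotients of larger gap}\label{sec:hard}

Fix $k\ge3$.
The factorization problem lies in NP.
Indeed, each Higgs layer has at most $|E|^k\,|\dom g|$ points.
By Lemma~\ref{lem:local}, we may guess two minimal terms in each relation \eqref{I} between consecutive layers, and then solve a linear program.
We prove hardness by two reductions from 3-SAT, based on a common local mechanism.

\subsection{Lozenges and diamonds}
A function $\Phi$ on $\Z^E$ has \emph{degree} $r$ if it is nondecreasing and $\Phi(u+\one)=\Phi(u)+r$.
A \emph{lozenge} is a quadruple $(u;u+e_i,u+e_l;u+e_i+e_l)$ with $u\in\Z^E$ and \emph{directions} $i\ne l$.
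On such a lozenge, set
\[
\partial\Phi=\Phi(u+e_i)+\Phi(u+e_l)-\Phi(u)-\Phi(u+e_i+e_l).
\]
Thus $\Phi$ is submodular if and only if $\partial\Phi\ge0$ everywhere.
If $\Phi$ has degree $r$, then $|\partial\Phi|\le r$.

We call the coordinates of $\R^k$ \emph{colours} and denote the unit vectors by $\eps_1,\dots,\eps_k$.

\begin{definition}
Let $a,b,b',c\in\R^k$ have coordinate sums $s,s+1,s+1,s+2$.
The quadruple $(a;b,b';c)$ is \emph{admissible} if the following hold.
\begin{enumerate}[label=(S\arabic*)]
\item\label{S1} $a\le b,b'\le c\le a+\one$.
\item\label{S2} $c_1=\max(b_1,b'_1)$ and $a_k=\min(b_k,b'_k)$.
\item\label{S3} If $b=b'$, then $p=b-a$ and $q=c-b$ satisfy $q_1+\dots+q_t\le p_1+\dots+p_{t-1}$ for $1\le t\le k$.
\end{enumerate}
It is \emph{pure} if, for some $i<j$, we have $c=a+\eps_i+\eps_j$ and the set $\{b,b'\}$ is $\{a+\eps_i\}$ or $\{a+\eps_i,a+\eps_j\}$.
\end{definition}

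For a pure quadruple, all initial partial sums of $b+b'-a-c$ are nonnegative.

\begin{lemma}\label{lem:realize}
Let $G,D\colon\Z^E\to\Z$ have degrees $r$ and $k$, and let $G$ and $G+D$ be submodular.
Let $g$ and $f$ be the M-convex functions that correspond to $G$ and $G+D$ by \ref{M:conj}.
Then $f\quotient g$, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item Suppose that $D=D_1+\dots+D_k$ for integer-valued functions $D_j$ of degree one, and that every $G+D_1+\dots+D_t$ is submodular.
Then the quotient factors.
\item Suppose that the quotient factors.
Then $D=D_1+\dots+D_k$ for real-valued functions $D_j$ of degree one, such that $(D_1,\dots,D_k)$ is admissible on every lozenge on which $\partial G=0$ and $D$ has values of the form $s,s+1,s+1,s+2$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \ref{M:opt}, the conjugate of an integer-valued M-convex function is affine on each region of the arrangement of hyperplanes $u_a-u_b\in\Z$.
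On such a region, the partial derivatives are increments along lattice edges.
So (Co) can be tested on $\Z^E$.
This gives $f\quotient g$ and (a).

For (b), take a flag as in (Fl).
Put $S_t=h_t^\bullet-g^\bullet$ and $D_t=S_t-S_{t-1}$.
The gradients of $D_t$ are nonnegative integer vectors with sum one, hence unit vectors.
So $D_t$ has degree one, and \ref{S1} follows.

Identify the convex hull of the lozenge with $[0,1]^2$.
Both $g^\bullet$ and $S_k$ are affine on this square, and $S_k$ has gradient $(1,1)$.
So each $S_t$ is convex and submodular there, with partial derivatives in $\{0,1\}$.
Now $D_1=S_1$ is a maximum, and $D_k=S_k-S_{k-1}$ is a minimum, of affine functions with gradients among $(0,0),(1,0),(0,1)$.
This gives \ref{S2}.

For \ref{S3}, suppose that $\theta=1-(q_1+\dots+q_t)$ is smaller than $\theta'=1-(p_1+\dots+p_{t-1})$.
Along each side of the square, the slope of any $S_j$ is first $0$ and then $1$.
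So on the interval $[\theta,\theta']$, the function $S_t$ has slope $1$ along both sides ending at $(1,1)$, and $S_{t-1}$ has slope $0$ along both sides starting at $(0,0)$.
By submodularity, $S_t$ grows by at least $2(\theta'-\theta)$ from $(\theta,\theta)$ to $(\theta',\theta')$, while $S_{t-1}$ does not grow.
But their difference $D_t$ grows by at most $\theta'-\theta$, a contradiction.
\end{proof}

In our applications, either $|E|=3$ and $r$ is polynomially bounded, or $r$ is constant.
So the domains have polynomial size.
Moreover, $\partial G$ and $\partial D$ will vanish when $|u_i-u_l|$ exceeds a polynomial bound.
The values $g(z)=\sup_u(\langle u,z\rangle-G(u))$, and likewise those of $f$, can then be computed in polynomial time by L-convex minimization \cite[Section~10.3]{Mur03}.

Given a set $V$ with \emph{heights} $\eta\colon V\to\Z$, a \emph{diamond} is a quadruple $(a;b,b';c)$ in $V$ with heights $s,s+1,s+1,s+2$.
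It is a \emph{pin} if $b=b'$.
A \emph{splitting} is a map $\varphi\colon V\to\R^k$ with $\sum_j\varphi_j=\eta$.
Differences of $\varphi$, taken in the direction of increasing height, are called \emph{increments}.

\subsection{Three variables}

\begin{construction}\label{con:plane}
Consider a formula with $\nu$ variables and $m$ clauses of three literals each.
We build a plane graph with heights, in which some faces are \emph{marked} diamonds.

\emph{The grid.}
Start with the grid on $\{0,\dots,2\nu\}\times\{0,\dots,3m\}$, where $(x,y)$ has height $y$ for even $x$ and $y+1$ for odd $x$.
The two columns of cells next to the line $x=2i-1$ stand for the two literals of the $i$th variable.
Each clause receives three consecutive rows of cells, one for each of its literals.
Mark each cell where a row of a literal $\lambda$ meets the column of $\neg\lambda$.
Give the horizontal edges the \emph{list} of colours $\{1,2\}$, and the vertical edges the list $\{2,3\}$.

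\emph{Variables.}
For each $i$, add a vertex $a_i$ of height $-1$ below the grid.
Join it to $(2i-2,0)$ and $(2i,0)$, and mark the resulting face.
Its top vertex is $(2i-1,0)$.

\emph{Clauses.}
The rows of a clause meet the left side of the grid in a path $v_0v_1v_2v_3$.
Add a second ascending path $v_0z_1z_2v_3$, whose edges have the lists $\{2,3\},\{2\},\{2,3\}$.
Add also the edge $v_1z_2$.

\emph{Lists.}
Let $ab$ be an ascending edge.
To \emph{pin it from above}, double the edge, place a new vertex $c$ one level above $b$ in the digon, join $c$ to $b$, and mark the face $(a;b,b;c)$.
Pinning from below is symmetric.
If the largest colour in the list of an edge is $t$, pin the edge from above, then pin the new edge from above, and so on, $k-t$ times in total.
If the list does not contain $1$, also pin the edge once from below.

\emph{Unmarked faces.}
Every bounded face is now a diamond $(a;b,b';c)$.
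If it is unmarked, insert a vertex $c'$ of height $\eta(c)$ joined to $a,b,b'$, and a vertex $z$ of height $\eta(c)+1$ joined to $b,c,b',c'$.
This divides the face into six triangles.

\emph{The outer face.}
Glue the resulting disc to its mirror image along the boundary.
We obtain a graph on the sphere with vertex set $V$.
Each face is a marked diamond or a triangle with three consecutive heights.
\end{construction}

\begin{lemma}\label{lem:sat}
If some splitting is admissible on all marked diamonds, then the formula is satisfiable.
Conversely, if the formula is satisfiable, then there is an integral splitting $\varphi$ that is pure on all marked diamonds and satisfies $\varphi(v')-\varphi(v)\in\{0,1\}^k$ whenever $v,v'$ lie on a common face and $\eta(v)<\eta(v')$.
\end{lemma}
\begin{proof}
Take an admissible splitting.
By \ref{S1} and \ref{S3} for the pins, the increment of an edge with a list is a probability vector supported on that list.
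Consider a grid cell with horizontal increments $p,p'$ and vertical increments $q,q'$.
The vector $p-p'=\pm(q-q')$ is supported on colour $2$ and has sum zero, so it vanishes.
Hence every row and every column has a well-defined increment.
Call its second coordinate the \emph{activity}.

By \ref{S2}, one of the two columns of each variable has first coordinate $0$, and thus activity $1$.
Choose such a column and make its literal true.
Because of the edge $z_1z_2$, each clause has a row of positive activity, say for the literal $\lambda$.
By \ref{S1} at the marked cell of this row, the column of $\neg\lambda$ has activity less than $1$.
So $\lambda$ is true.

Conversely, take a satisfying assignment.
Give true columns the increment $\eps_2$ and false columns the increment $\eps_1$.
In each clause, give one row of a true literal the increment $\eps_2$, and the other two rows $\eps_3$.
Put
\[
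\varphi(a_i)=\varphi(2i-1,0)-\eps_1-\eps_2,\qquad\varphi(z_1)=\varphi(v_0)+\eps_3,\qquad\varphi(z_2)=\varphi(z_1)+\eps_2.
\]
Use the increments $\eps_{t+1},\dots,\eps_k$ on a chain of pins from above, and $\eps_1$ on a pin from below.
All increments along edges are now unit vectors, and all marked diamonds are pure.

In an unmarked face, write $\varphi(c)=\varphi(a)+\eps_i+\eps_j$ and choose a colour $l\notin\{i,j\}$.
Put $\varphi(z)=\varphi(c)+\eps_l$.
Put $\varphi(c')=\varphi(c)$ if $\varphi(b)\ne\varphi(b')$, and $\varphi(c')=\varphi(b)+\eps_l$ otherwise.
The increments along the seven new edges lie in $\{0,1\}^k$.
Finally, copy $\varphi$ to the mirror image.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:complexity}(3)]
By adding constant coordinates, it suffices to treat $E=\{1,2,3\}$.

\emph{A map $\pi\colon\Z^3\to V$.}
The dual of the graph from Construction~\ref{con:plane} has degrees $3$ and $4$.
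After subdividing loops and parallel edges, draw it with horizontal and vertical segments on a grid of polynomial size, preserving the embedding~\cite{Tam87}.
The regions of the drawing correspond to the elements of $V$.
By adding bends, arrange that at each vertex of degree four the lowest element of the diamond occupies the lower left quadrant.
Enlarge the drawing by a factor $20$ and shift it by $(\frac12,\frac12)$.
Label each point of $\Z^2$ by the region containing it.

Write $u\in\Z^3$ as $v+\lfloor u(E)/3\rfloor\one$, so that $s=v(E)\in\{0,1,2\}$.
Consider the block
\[
Q(u)=\{v_1-s,\dots,v_1\}\times\{v_2-s,\dots,v_2\}.
\]
Its labels lie on a common face of the graph, and there is a unique highest one.
Near a vertex of degree four, this is the label of $(v_1,v_2)$.
Let $\pi(u)$ be the highest label.
Adding a unit vector to $u$ enlarges $Q(u)$ if $s<2$, and shrinks it if $s=2$.
So in the first case $\pi$ stays or moves up within a face, and in the second case it stays or moves down within a face.

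Each marked diamond gives a \emph{marked lozenge}, with directions $1,2$ and $u=(x,y,-x-y)$, where $(x+\frac12,y+\frac12)$ is the corresponding vertex of degree four.
The map $\pi$ sends this lozenge to the diamond.
Translates by multiples of $\one$ are also marked.

\emph{The functions $D$ and $G$.}
Choose a polynomially bounded $N$ such that $\|v\|_\infty\le N-2$ for all corners of all lozenges on which $\pi$ is not constant, and of all lozenges that meet a marked one.
Set
\[
B(u)=\max\Bigl\{\min_i(u_i-a_i)\Bigm| a\in\Z^3,\ a(E)=0,\ \|a\|_\infty\le N\Bigr\}.
\]
This function has degree one, and it equals $\lfloor u(E)/3\rfloor$ when $\|v\|_\infty\le N-2$.
Furthermore, $\partial B=0$ if $|u_i-u_l|>2N$, since then no term $u_i-a_i$ equals a term $u_l-a'_l$.
By the way $\pi$ changes along lattice edges, $D=kB+\eta\circ\pi$ has degree $k$.

Let $\chi$ be the indicator function of the middle corners of the marked lozenges, and put
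\[
G=k\,(2G_0-\chi),\qquad G_0(u)=\sum_{i<l}\ \sum_{c=-2N}^{2N}\max(u_i-c,\,u_l).
\]
Then $G$ is nondecreasing.
We have $\partial G_0=1$ if $|u_i-u_l|\le2N$, and $\partial G_0=0$ otherwise.
Also $\partial\chi=2$ on marked lozenges, and $\partial\chi\le1$ on all others.
Hence there are three kinds of lozenges:
\begin{enumerate}[label=(\roman*)]
\item marked ones, where $\partial G=\partial D=0$;
\item those with $|u_i-u_l|>2N$, where $\partial G=\partial B=0$ and $\pi$ is constant;
\item all others, where $\partial G\ge k$.
\end{enumerate}
So $G$ and $G+D$ are submodular, and Lemma~\ref{lem:realize} yields a quotient $f\quotient g$.

\emph{Correctness.}
If the formula is satisfiable, take $\varphi$ from Lemma~\ref{lem:sat} and put $D_j=B+\varphi_j\circ\pi$.
These functions have degree one and sum to $D$.
We have $\partial(G+D_1+\dots+D_t)\ge0$ on all three kinds of lozenges, where for (i) we use that $\varphi$ is pure.
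By Lemma~\ref{lem:realize}(a), the quotient factors.

If the quotient factors, take $D_1,\dots,D_k$ from Lemma~\ref{lem:realize}(b).
Along a lattice edge on which $\pi$ is constant, $D$ grows by $0$ or $k$ according as $B$ grows by $0$ or $1$.
So each $D_j-B$ is constant along this edge.
Any two corners of marked lozenges with the same image under $\pi$ are joined by a path of such edges.
Indeed, move from each corner into its quadrant, and then travel through the region at distance at least $5$ from the drawing.
Hence there is a splitting $\varphi$ with $D_j=B+\varphi_j\circ\pi$ at all these corners.
As $B$ is constant on each marked lozenge, $\varphi$ is admissible on all marked diamonds.
By Lemma~\ref{lem:sat}, the formula is satisfiable.
\end{proof}

\subsection{Valuated matroids}
We now keep the rank bounded and let the ground set grow.
Let $k=3$.

\begin{construction}\label{con:poset}
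To a formula we associate a poset $\cP$ with bottom $\hat0$, top $\hat1$, atoms of height one and coatoms of height two.
The atoms are $P_2,P_3$, an element $U_\lambda$ for each literal, and elements $C_0,\dots,C_3$ for each clause.
The coatoms are $W,X$, and elements $Y_0,\dots,Y_3$ for each clause.
For every literal $\lambda$ and every clause $\lambda_1\vee\lambda_2\vee\lambda_3$, we impose
\[
P_2,U_\lambda<W,\qquad P_3,C_0,C_3<X,\qquad C_0,C_1,C_2<Y_0,\qquad P_3,U_{\lambda_t},C_t<Y_t\quad(t=1,2,3).
\]
The \emph{inner diamonds} are
\[
(\hat0;P_2,P_2;W),\quad(P_3;X,X;\hat1),\quad(\hat0;U_\lambda,U_{\neg\lambda};W),\quad(\hat0;C_1,C_2;Y_0),\quad(\hat0;C_0,C_3;X).
\]
The two \emph{outer diamonds} are $(W;\hat1,\hat1;P_2^+)$ and $(X;\hat1,\hat1;P_3^+)$, where $P_j^+$ is a new symbol of height four.
We only consider order-preserving splittings with $\varphi(\hat0)=0$, $\varphi(\hat1)=\one$ and $\varphi(P_j^+)=\varphi(P_j)+\one$.
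\end{construction}

\begin{lemma}\label{lem:sat2}
If such a splitting is admissible on all these diamonds, then the formula is satisfiable.
If the formula is satisfiable, then there is such a splitting that is integral and pure on all these diamonds, with $\varphi(P_j)=\eps_j$.
\end{lemma}
\begin{proof}
We identify elements with their values.
Consider the two sequences of increments
\[
(\one-W,\ P_2,\ W-P_2)\qquad\text{and}\qquad(X-P_3,\ \one-X,\ P_3).
\]
In each of them, consecutive entries belong to a pin.
By \ref{S3}, both sequences equal $(\eps_1,\eps_2,\eps_3)$.
So $W=\eps_2+\eps_3$, $X=\eps_1+\eps_3$ and $P_j=\eps_j$.

By \ref{S2}, each variable has a literal with $U_\lambda=\eps_2$.
Choose one and make it false.
Suppose that all literals of a clause are false.
Then $Y_t=\eps_2+\eps_3$ for $t=1,2,3$, so colour $1$ is absent from $C_1,C_2,C_3$.
Using \ref{S2} twice, it is then absent from $Y_0$, from $C_0$, and from $X$.
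This is a contradiction.

Conversely, take a satisfying assignment, and define $W,X,P_2,P_3$ as above.
Put $U_\lambda=\eps_3$ for true literals and $U_\lambda=\eps_2$ for false ones.
If $\lambda_t$ is true, put $C_t=\eps_1$ and $Y_t=\eps_1+\eps_3$.
If it is false, put $Y_t=\eps_2+\eps_3$, and put $C_t=\eps_2$ for $t=1$ and $C_t=\eps_3$ for $t=2,3$.
Let $Y_0=C_1+C_2$, unless $C_1=C_2=\eps_1$, in which case $Y_0=\eps_1+\eps_3$.
Let $C_0=\eps_1$ if $\lambda_1$ or $\lambda_2$ is true, and $C_0=\eps_3$ otherwise.
As $C_0$ and $C_3$ are not both $\eps_3$, all diamonds are pure.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tropical}]
Let $E$ consist of $\cP$ and three new elements $o_d,i_d,l_d$ for each diamond $d$ of Construction~\ref{con:poset}.

\emph{The function $D$.}
For $A\subseteq E$, let $T(A)\subseteq\cP$ consist of $\hat0$, the elements of $A\cap\cP$, and the following elements for each $d=(a;b,b';c)$:
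\[
a\ \text{ if }o_d\in A,\qquad b\ \text{ if }i_d\in A,\qquad b'\ \text{ if }l_d\in A,\qquad c\ \text{ if }i_d,l_d\in A.
\]
For an outer diamond, we use $\hat0,\hat0,P_j$ here in place of $\hat1,\hat1,P_j^+$.
If $|A|\le3$ and $T(A')$ has a greatest element for every $A'\subseteq A$, let $\mu(A)$ be the greatest element of $T(A)$.
Otherwise let $\mu(A)=\hat1$.
The map $\mu$ is order-preserving.

For $u\in\Z^E$, let $A(u)$ be the set of coordinates where $u$ is maximal.
Put
\[
\pi(u)=\mu(A(u)),\qquad B(u)=\max_e u_e-1,\qquad D=3B+\eta\circ\pi.
\]
A unit step either raises $B$ or can only enlarge $A(u)$.
So $D$ has degree three.
Likewise, $B+\psi\circ\pi$ has degree one for every order-preserving $\psi\colon\cP\to\{0,1\}$.

The \emph{marked lozenge} of $d$ has directions $i_d,l_d$.
It starts at the indicator vector of $\{o_d\}$ if $d$ is inner, and of $\{o_d,i_d,l_d\}$ if $d$ is outer.
For a splitting $\varphi$ as in Construction~\ref{con:poset}, the values of $B\one+\varphi\circ\pi$ on this lozenge are the values of $\varphi$ on $d$.

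Call a lozenge with directions $i,l$ \emph{relevant} if $u_i,u_l\ge B(u)$ and, in addition, $|A(u)|\le3$ or $i,l\in A(u)$.
On every other lozenge, $\partial B=0$ and $\partial(\psi\circ\pi)=0$ for all $\psi\colon\cP\to\R$.

\emph{The function $G$.}
Let $\omega(A)=8,14,18$ for $|A|=1,2,3$, and $\omega(A)=20$ for $|A|\ge4$.
As an exception, set $\omega=13$ on $\{o_d,i_d\}$ and $\{o_d,l_d\}$ for every inner $d$.
Let $F$ range over the four sets obtained from $E$ by removing one of $i_d,l_d$ for each outer $d$.
Let $A_F(u)$ be the set of coordinates where $u|_F$ is maximal, and put
\[
\Gamma_F(u)=20\max_{e\in F}u_e+\omega(A_F(u)).
\]
This function has degree $20$.
We have $\partial\Gamma_F=0$ unless $i,l\in F$ and $u_i,u_l\ge\max_Fu-1$.
In that case, with $A=A_F(u)$, there are three possibilities.
\begin{itemize}
\item If $i,l\in A$, then $\partial\Gamma_F=36-\omega(A)-\omega(\{i,l\})>0$.
\item If $i\in A$ and $l\notin A$, then $\partial\Gamma_F=\omega(A\cup l)-\omega(A)$.
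This is positive for $|A|\le3$ and zero otherwise.
\item If $i,l\notin A$, then $\partial\Gamma_F=\omega(A\cup i)+\omega(A\cup l)-\omega(A)-\omega(A\cup\{i,l\})$.
This is zero if $|A|\ge4$, or if $A=\{o_d\}$ and $\{i,l\}=\{i_d,l_d\}$ for an inner $d$.
Otherwise it is positive.
\end{itemize}
For an outer $d$, write $o,i,l$ for $o_d,i_d,l_d$.
Let $M$ be the maximum of $u_o$ and of all $u_e+1$ with $e\in F\setminus\{o,i,l\}$, and put
\[
\Lambda_{F,d}(u)=\max(u_i-1,u_l)+\max(u_i,u_l-1)+\max(u_i+u_l,\,u_i+M,\,u_l+M).
\]
This is a sum of conjugates of valuated matroids of ranks $1,1,2$, so it is submodular of degree four.
In the directions $i,l$, we have $\partial\Lambda_{F,d}>0$ if $|u_i-u_l|=1$ or $u_i=u_l<M$.
Define
\[
G=3\sum_F\Bigl(\Gamma_F+\sum_{d\text{ outer}}\Lambda_{F,d}\Bigr).
\]
Then $G$ is submodular of degree $r=336$.

On the marked lozenge of an inner diamond, each $\Lambda_{F,d}$ is constant and each $\partial\Gamma_F$ vanishes.
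On the marked lozenge of an outer diamond $d$, we start from $u_{i_d}=u_{l_d}=M$, so $\partial\Lambda_{F,d}=0$.
All other summands depend on at most one of its two directions.
Hence $\partial G=0$ on all marked lozenges.

Now consider a relevant lozenge with $\partial G<3$, that is, with $\partial G=0$.
If its directions are not the pair of an outer diamond, then they lie in some $F$.
The three cases above show that they are the pair of an inner $d$.
They then lie in every $F$, and $A_F(u)=\{o_d\}$ for every $F$, so $A(u)=\{o_d\}$.
If the directions are the pair of an outer $d$, then $u_{i_d}=u_{l_d}\ge M$ for every $F$.
So $A(u)$ is $\{o_d,i_d,l_d\}$ or $\{i_d,l_d\}$.

Except when $A(u)=\{i_d,l_d\}$, the values of $\pi$, and of $B$ up to a constant, are those on the marked lozenge of $d$.
In particular $\partial D=0$.
In the exceptional case, we have $\partial(B\one+\varphi\circ\pi)=\one-2\varphi(P_j)$, where $P_j^+$ is the top of $d$, and $\partial D=1$.
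Therefore $G+D$ is submodular, and Lemma~\ref{lem:realize} yields a quotient $f\quotient g$ of ranks $r+3$ and $r$.

\emph{Correctness.}
If the formula is satisfiable, take $\varphi$ from Lemma~\ref{lem:sat2} and put $D_j=B+\varphi_j\circ\pi$.
The diamonds are pure, and $\one-2\eps_2$ and $\one-2\eps_3$ have nonnegative initial partial sums.
By the preceding analysis, each $G+D_1+\dots+D_t$ is submodular.
So the quotient factors.

If the quotient factors, take $D_1,D_2,D_3$ from Lemma~\ref{lem:realize}(b).
As $D(0)=0$, we may normalize them by $D_j(0)=0$.
Write $\mathbf{D}=(D_1,D_2,D_3)$ and put $\varphi(v)=\mathbf{D}(e_v)$ for $v\in\cP$.
Note that $\mathbf{D}$ agrees at any two comparable points at which $D$ agrees.
Comparing with $0$ and $\one$ gives $\varphi(\hat0)=0$ and $\varphi(\hat1)=\one$.
For $v<v'$, we get $\varphi(v)\le\mathbf{D}(e_v+e_{v'})=\varphi(v')$.

Let $A$ be a nonempty subset of $\{o_d,i_d,l_d\}$ and $v=\mu(A)$.
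Then $A$ contains one of the sets $A'=\{o_d\},\{i_d\},\{l_d\},\{i_d,l_d\}$ with $\mu(A')=v$.
The map $\mu$ is constant along $A\supseteq A'\subseteq A'\cup v\supseteq\{v\}$.
So $\mathbf{D}$ takes the value $\varphi(v)$ at the indicator vector of $A$.
Each of the three upper corners $u$ of an outer marked lozenge lies below the sum of $\one$ and the indicator vector of $A(u)$, and $D$ agrees at these two points.
Hence $\mathbf{D}=B\one+\varphi\circ\pi$ on all marked lozenges.
So $\varphi$ is admissible on all diamonds, and the formula is satisfiable by Lemma~\ref{lem:sat2}.

\emph{Valuated matroids and larger gaps.}
Lift $f$ and $g$ as in Section~\ref{sec:lifts}, with $r+3$ copies of each element.
As the ranks are constant, this takes polynomial time.
This proves the theorem for $k=3$.

To raise the gap by one, add an element that is a coloop of $f$ and a loop of $g$.
The new pair is a quotient.
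A flag for the old pair extends to a flag for the new one, by turning the loop into a coloop in the last step.
Conversely, take a flag for the new pair, and restrict each member to the slice on which the new coordinate is minimal.
Up to a linear term, the conjugate of this slice is the limit of the original conjugate as the new variable tends to $-\infty$.
So (Co) is preserved.
We obtain a chain of quotients from $f$ to $g$ with gaps $0$ and $1$.
By Proposition~\ref{prop:weak}, the steps of gap $0$ can be dropped.
\end{proof}

We have made no attempt to optimize the rank.

\begin{question}
What is the smallest $r$ for which Theorem~\ref{thm:tropical} holds?
\end{question}

\end{document}
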